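# A cluster-expansion proof of the K-theoretic mirror theorem for Fermat singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Cazaux's theorems on the genus-zero permutation-equivariant quantum K-theory of Fermat singularities. We write the $J$-function as a sum of Euler characteristics of line bundles on the Fulton–MacPherson spaces of the affine line. An inclusion–exclusion argument shows that any such sum is a plethystic exponential $\operatorname{Exp}(g/(1-q))$, with $g$ a Laurent polynomial in $q$. This gives a closed formula for the range of $J$. The $I$-function theorem and the comparison with the untwisted theory follow by substitution, and the adelic characterization follows by power series algebra.

## 1. Introduction

### 1.1. Previous work and what is new

Cazaux [Ca] proved three main results for the singularity $X_0^r+\dots+X_N^r$:

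- an adelic characterization of the range of the $J$-function;
- a formula comparing this range with that of the untwisted theory;
- an explicit $q$-hypergeometric point $I$ of the range.

To my knowledge, his is the only existing proof. Following Givental–Tonita [GT] and Givental [G3], it applies Lefschetz–Riemann–Roch and decomposes the fixed curves into heads, arms, spines, legs and tails. It then evaluates two auxiliary twisted theories by quantum Riemann–Roch. The $I$-function is deduced using the $J$-function of a point [G1] and a theorem of Coates–Corti–Iritani–Tseng [CCIT].

There are related wall-crossing theorems. Tseng–You [TY] use a narrow state space without the characters of $\mu_r$, and Zhang–Zhou [ZZ] treat GIT quotients. Neither gives the statements above.

This paper proves all three results, for all $r$ and $N$ and including the broad sectors, from one closed formula (Theorem 1). The derivation uses no fixed-point formula, quantum Riemann–Roch, wall-crossing or previously computed $J$-function. Formulas of this shape were obtained for manifold targets by Givental [G3, G8], as consequences of the adelic method. What is new here is the direct proof.

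The key Lemma 4 is a statement of the type of Okounkov's factorization lemma [O, Lemma 5.3.4], which is proved in detail in [R]. Its conclusion is admissibility in the sense of Kontsevich–Soibelman [KS, §6.1]. I use neither work. The lemma is proved from scratch by Mayer's cluster expansion [MM].

### 1.2. The $J$-function

We recall the definitions of [Ca, §1]. Put $\kappa=N+1$. The *untwisted* theory is the case $\kappa=0$, which we allow throughout.

**Coefficients.** Let $R$ be a λ-algebra over $\mathbb C$ with $\mathbb C$-linear Adams operations $\Psi^k$. Let $\mathfrak m$ be an ideal with $\Psi^k\mathfrak m\subset\mathfrak m^k$. We include the twisting parameter $s$ in $\mathfrak m$, with $\Psi^ks=s^k$. All modules are $\mathfrak m$-adically completed, so "polynomial" means polynomial modulo each power of $\mathfrak m$, and likewise for "rational".

**Loop space.** Let $e(a)$ be the order of $a\in\mathbb Z/r$, and set
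$$\mathcal K=\bigoplus_{a\in\mathbb Z/r}R\otimes\mathbb C[P]/(P^r-1)\otimes\mathbb C(q^{1/e(a)})\,\phi_a=\mathcal K_+\oplus\mathcal K_- .$$
Here $\mathcal K_+$ consists of Laurent polynomials, and $\mathcal K_-$ of functions regular at $0$ and vanishing at $\infty$. Write $\phi_a=\sum_{\xi\in\mu_r}\phi_{a,\xi}$, where $P$ acts on $\phi_{a,\xi}$ by $\xi$. An element $\zeta\in\mu_r$ acts on the sector $a$ by $P\mapsto\zeta^aP$ and $q^{1/r}\mapsto\zeta^{-1}q^{1/r}$.

**Moduli.** For a finite set $A$ with $|A|\ge2$, the stack $\widetilde{\mathcal M}_A$ parametrizes:

- a stable twisted genus-zero curve with markings $p_0$ and $(p_i)_{i\in A}$;
- a line bundle $\mathcal L$ with faithful stabilizer actions, and an isomorphism $\mathcal L^r\cong\omega_{\log}$;
- a section of each marking gerbe.

It is a smooth proper Deligne–Mumford stack, and the smoothing parameters of the nodes are part of a local coordinate system [AJ]. Let $P_i$ and $\mathbb L_i$ be the pullbacks of $\mathcal L$ and of the cotangent bundle along the $i$-th section.

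As a divisor, $p_i$ means the pullback of the coarse marking. *Multiplicity $a/r$* at $p_i$ means that the stabilizer $\mu_{e(a)}$ acts trivially on $\mathcal L(-\frac ar p_i)$. Markings of multiplicity $0$ are *broad*. With $E$ their sum and $\pi$ the universal curve, put
$$\Lambda=\lambda_{-s}\big(R^1\pi_*\mathcal L(-E)\big)^{\kappa}.$$

**Correlators.** Inserting the monomial $P^lq^{j/e(a)}\phi_a$ at $p_i$ means imposing multiplicity $a/r$ and tensoring with $P_i^l\mathbb L_i^j$.

For a finite set $A$ whose elements have colours $\alpha(i)$, let $\operatorname{Aut}A$ be the group of colour-preserving permutations. We write $\sum_{[A]}$ for a sum over isomorphism classes of coloured sets, and $x^A=\prod_i x_{\alpha(i)}$. For $t=\sum_\alpha\nu_\alpha t_\alpha$, with $t_\alpha$ monomials and $\nu_\alpha\in\mathfrak m$, define
$$\langle\gamma;t\rangle=\sum_{[A],\,|A|\ge2}\frac1{|\operatorname{Aut}A|}\sum_{h\in\operatorname{Aut}A}\operatorname{str}_hH^*\Big(\widetilde{\mathcal M}_A,\Lambda\otimes\gamma\otimes\bigotimes_{i\in A}t_{\alpha(i)}\Big)\prod_{\text{cycles of }h}\Psi^{\text{length}}(\nu_{\text{colour}}),$$
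where $\gamma$ is inserted at $p_0$. The supertrace of a $k$-cycle on a $k$-th tensor power is given by $\Psi^k$. So when $t$ is the character of a graded super vector bundle, this formula just takes permutation invariants in cohomology.

With the dual basis of [Ca] written out, the $J$-function is
$$J(t)=(1-q)\phi_1+t+\sum_{a,l\in\mathbb Z/r}P^l\phi_a\Big\langle\frac{P^{-l}(1-sP)^{-\kappa\delta_{a,0}}\phi_{-a}}{1-q^{1/e(a)}\mathbb L_0};\,t\Big\rangle,\qquad t\in\mathfrak m\mathcal K_+ .\tag{1}$$
As usual, the last sum lies in $\mathcal K_-$.

If a monomial is not $\mu_r$-invariant, the automorphisms of the section act nontrivially on the corresponding line bundle, and the cohomology vanishes. So the last sum in (1) is invariant and depends only on the invariant part of $t$. The function $J$ is therefore determined by the invariant part of its range,
$$\mathscr L=J(\mathfrak m\mathcal K_+^{\mu_r}).$$
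Write $\mathscr L_{\rm un}$ for this set when $\kappa=0$.

### 1.3. Results

Let $\mathcal P=R[y,X,q^{\pm1}]$. Let $\Psi^k$ raise $y,X,P$ and $q^{1/r}$ to the $k$-th power, and put $\operatorname{Exp}f=\exp\sum_{k\ge1}\Psi^k(f)/k$. Set
$$H_d=\prod_{\substack{0<b<(d+1)/r\\ b\equiv(d+1)/r\ \mathrm{mod}\ 1}}(1-sPq^b)^\kappa,\qquad \Delta\phi_a=\operatorname{Exp}\Big(\frac{-\kappa sPq^{a/r}}{1-q}\Big)\phi_a\quad(1\le a\le r).$$
Define two maps, linear over $R\otimes\mathbb C(q)$, by
$$\mathsf E_0(y^dX^l)=(Pq^{(d+1)/r})^l\phi_{d+1},\qquad \mathsf E(y^dX^l)=H_d\,\mathsf E_0(y^dX^l).$$
Summing a finite geometric series gives
$$\mathsf E(F)=\Delta\,\mathsf E_0\Big(\operatorname{Exp}\Big(\frac{\kappa sX}{1-q}\Big)F\Big).\tag{2}$$
The elements $\mathsf E(y^dX^l)$ with $0\le d,l<r$ form a basis of $\mathcal K_+^{\mu_r}$ over $R[q^{\pm1}]$. Hence $\mathsf E(\mathfrak m\mathcal P)=\mathfrak m\mathcal K_+^{\mu_r}$.

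**Theorem 1.** *We have $\mathscr L=\{I_g: g\in\mathfrak m\mathcal P\}$, where*
$$I_g=(1-q)\,\mathsf E\operatorname{Exp}\Big(\frac g{1-q}\Big).$$

**Corollary 2** ([Ca, §5.2]). *If $x\in\mathfrak m$ and $\Psi^kx=x^k$ for all $k$, then $\mathscr L$ contains*
$$I=(1-q)\sum_{\xi\in\mu_r}\sum_{n\ge0}\frac{\prod_{0\le k<\lfloor n/r\rfloor}\big(1-s\xi q^{\{n/r\}+1/r+k}\big)^{N+1}}{\prod_{k=1}^n(1-q^k)}\,x^n\phi_{n+1,\xi}.$$

*Proof.* Take $g=xy$ and use Euler's identity $\operatorname{Exp}\frac{xy}{1-q}=\sum_n(xy)^n/\prod_{k=1}^n(1-q^k)$. ∎

**Corollary 3** ([Ca, §5.1]). *We have $\mathscr L=\Delta\mathscr L_{\rm un}$.*

*Proof.* By (2), $I_g=\Delta I^{\rm un}_{g+\kappa sX}$, and translation by $\kappa sX$ is a bijection of $\mathfrak m\mathcal P$. ∎

Theorem 1 is proved in §§2–3. The adelic characterization is Theorem 6 in §4.

## 2. The cluster expansion

We use two standard geometric facts.

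**Birational invariance.** Let $f$ be a proper birational morphism from a smooth complex Deligne–Mumford stack to one with rational singularities. Then $Rf_*\mathcal O=\mathcal O$, so $f^*$ preserves the cohomology of vector bundles. Étale locally on the target, this reduces to the case of varieties by passing to the coarse space of the source. Indeed, quotient singularities are rational [KM, §5.1]. Normal toric singularities are also rational [F, §3.5].

**Fulton–MacPherson spaces** [FM]. For a finite set $K$, let $Y_K=\mathbb A^1[K]$. This is the space of genus-zero, degree-one stable maps $z:(C,p_0,(p_i)_{i\in K})\to\mathbb P^1$ with $z^{-1}(\infty)=\{p_0\}$. It has the following properties.

- It is smooth. The functions $z_i=z(p_i)$ define a proper map to $\mathbb A^K$, which is an isomorphism over the set $U_K$ of configurations of distinct points.
- The complement of $U_K$ is a simple normal crossing divisor. Its components $D_S$ are indexed by subsets $S\subset K$ with $|S|\ge2$. Along $D_S$, the points of $S$ bubble off.
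- The forgetful map $Y_K\to Y_{K'}$ pulls $D_S$ back to $\sum_{T\cap K'=S}D_T$.
- The punctured universal curve $C^\circ=C\setminus p_0$ is $Y_{K\sqcup\{*\}}$.

The group $\mathbb C^*$ scales $z$, and we give each $z_i$ weight $q$. The cohomology groups of an equivariant coherent sheaf are finitely generated graded $\mathbb C[z_i]$-modules. Its Euler characteristic $\chi$ is thus a Laurent series in $q$. A superscript on $\chi$ denotes invariants under a finite group. Sheaves $\mathcal O(D)$ are always linearized as subsheaves of the rational functions.

**Lemma 4.** *Take finitely many colours $\alpha$, with variables $u_\alpha$ satisfying $\Psi^ku_\alpha=u_\alpha^k$. Let $c$ be any integer-valued function on isomorphism classes of coloured sets of size at least $2$. Then*
$$Z_c:=\sum_{[K]}u^K\chi\Big(Y_K,\mathcal O\big(\textstyle\sum_Sc(S)D_S\big)\Big)^{\operatorname{Aut}K}=\operatorname{Exp}\Big(\dfrac g{1-q}\Big),$$
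*where $g\in\mathbb Z[q^{\pm1}][[u]]$ and $g=\sum_\alpha u_\alpha+O(u^2)$.*

*Proof.* Put
$$\widehat D_S=\sum_{T\supset S}D_T,\qquad b(S)=\sum_{T\subset S,\ |T|\ge2}(-1)^{|S\setminus T|}c(T).$$
Möbius inversion gives $\sum c(S)D_S=\sum b(S)\widehat D_S$. The divisor $\widehat D_S$ is pulled back from $Y_S$, and the $z_i$ with $i\in S$ coincide on it.

*Expansion.* Let $F_S$ be the super vector bundle with even part $\mathcal O(b(S)\widehat D_S)$ and odd part $\mathcal O$. Tensor products carry the Koszul sign rule. On $\mathcal O\oplus F_S$, the identity map between the two copies of $\mathcal O$ is a differential, with cohomology $\mathcal O(b(S)\widehat D_S)$. Tensoring these complexes gives an identity in $(\operatorname{Aut}K\times\mathbb C^*)$-equivariant K-theory:
$$\mathcal O\Big(\sum c(S)D_S\Big)=\bigotimes_S(\mathcal O\oplus F_S)=\bigoplus_\Gamma F_\Gamma,\qquad F_\Gamma=\bigotimes_{S\in\Gamma}F_S .$$
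Here $\Gamma$ runs over the hypergraphs on $K$, that is, the collections of subsets of size at least $2$. Hence $Z_c$ is the supercharacter of
$$\bigoplus_{[K,\Gamma]}u^KH^*(Y_K,F_\Gamma)^{\operatorname{Aut}(K,\Gamma)}.\tag{3}$$

*Factorization.* Let $(K_\beta,\Gamma_\beta)$ be the connected components of $(K,\Gamma)$. The bundle $F_\Gamma$ is the pullback of $\boxtimes_\beta F_{\Gamma_\beta}$ under the proper birational map $Y_K\to\prod_\beta Y_{K_\beta}$. Therefore, equivariantly,
$$H^*(Y_K,F_\Gamma)=\bigotimes_\beta H^*(Y_{K_\beta},F_{\Gamma_\beta}).$$
The group $\operatorname{Aut}(K,\Gamma)$ is a product of wreath products, one for each isomorphism type of component. So (3) is the super symmetric algebra on its part $V$ indexed by nonempty connected hypergraphs. Thus $Z_c=\operatorname{Exp}(\operatorname{ch}V)$.

*Connected terms.* Let $\Gamma$ be connected. One of the two line bundles in $F_S$ is contained in the other. Use this inclusion as a differential on $F_S$. It is an isomorphism off $\widehat D_S$. So the cohomology sheaves of $F_\Gamma$ are supported on $\bigcap_{S\in\Gamma}\widehat D_S$, where all the $z_i$ coincide.

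The cohomology groups of these sheaves are killed by a power of each $z_i-z_j$. They are therefore finitely generated graded modules over $\mathbb C[\sum_iz_i]$, and so are their invariants. Such a module has Hilbert series in $\frac1{1-q}\mathbb Z[q^{\pm1}]$. Finally, a single vertex contributes $u_\alpha/(1-q)$. ∎

## 3. Proof of Theorem 1

We show that $J$ is obtained from a series $Z_c$. The idea is that $\Lambda$ is a symmetric algebra on a direct image, so the Künneth formula trades it for extra points on the curve.

First let $R=\mathbb C[[x_\alpha,s]]$, with finitely many variables and $\Psi^kx_\alpha=x_\alpha^k$. Take
$$\tau=\sum_\alpha u_\alpha,\qquad u_\alpha=x_\alpha\,y^{d_\alpha}X^{l_\alpha}q^{j_\alpha},$$
where exponents may repeat. Call these colours *ordinary*. Add $\kappa$ *auxiliary* colours, each with $(d,l,j)=(0,1,0)$ and $u=sX$. For a coloured set $S$, let $d_S,l_S,j_S$ be the sums of the exponents of its elements. Put
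$$\tilde c(S)=\begin{cases}j_S+l_S(d_S+1)/r&\text{if $S$ has at least two ordinary elements,}\\0&\text{otherwise,}\end{cases}\qquad c=\lfloor\tilde c\rfloor .$$

**Proposition 5.** $J(\mathsf E\tau)=(1-q)\,\Delta\,\mathsf E_0(Z_c)$.

*Proof.* Write $K=A\sqcup B$, with $A$ ordinary and $B$ auxiliary. We compare the coefficients of $x^A$.

If $|A|\le1$, then $c$ vanishes on all subsets of $K$, and $\chi(Y_K,\mathcal O)=\chi(\mathbb A^K,\mathcal O)$. These terms of $Z_c$ sum to $\big(1+\frac\tau{1-q}\big)\operatorname{Exp}\frac{\kappa sX}{1-q}$. By (2), they contribute $(1-q)\phi_1+\mathsf E\tau$, as required.

Now fix $A$ with $|A|\ge2$. Put $d=d_A$, choose $1\le a\le r$ with $a\equiv d+1\pmod r$, and put $e=e(a)$. The multiplicity at $p_i$ is $(d_i+1)/r$. The degree of $\mathcal L$ then forces multiplicity $-a/r$ at $p_0$. Let $\mathcal M$ be the corresponding moduli stack, with a section only at $p_0$. All constructions below are $\operatorname{Aut}A$-equivariant.

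**Step 1: absorb the factors $H_{d_i}$.** Put
$$L=\mathcal L\Big(-\sum_{i\in A}\tfrac{d_i+1}r\,p_i\Big).$$
The stabilizers at the $p_i$, $i\in A$, act trivially on $L$. Remove these stabilizers, and call the resulting universal curve $\pi:\mathcal C\to\mathcal M$. With $\omega$ the dualizing sheaf pulled back from the coarse curve, we have
$$L^r=\omega\Big(p_0-\sum d_ip_i\Big).$$
At $p_i$, the insertions $Pq^{(d_i+1)/r}$ and $q$ are the line bundles $p_i^*L$ and $p_i^*\omega$ on $\mathcal M$. Put
$$\mathcal F=\bigotimes_{i\in A}p_i^*(L^{l_i}\otimes\omega^{j_i}).$$

Let $E'$ be the sum of the broad markings in $A$. We have $\pi_*\mathcal L(-E')=0$ fibrewise, since the $r$-th power of a section lies in $H^0(\omega(p_0))=0$. If $p_0$ is broad, then in K-theory $R^1\pi_*\mathcal L(-E)=R^1\pi_*\mathcal L(-E')+P_0$. So the factor $(1-sP)^{-\kappa\delta_{a,0}}$ in (1) replaces $E$ by $E'$ in $\Lambda$.

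Filter $\mathcal L(-E')/L$ by order of vanishing. The invariant graded pieces at $p_i$ are the insertions $Pq^b$ with $0<b<(d_i+1)/r$ and $b\equiv(d_i+1)/r$ modulo $1$. These are exactly the exponents in $H_{d_i}$. Consequently
$$\lambda_{-s}\big(R^1\pi_*\mathcal L(-E')\big)^\kappa\prod_iH_{d_i}=\lambda_{-s}(R^1\pi_*L)^\kappa=\operatorname{Sym}_s(R\pi_*L)^\kappa,$$
where $\operatorname{Sym}_s=\sum_ks^k\operatorname{Sym}^k$. Pullback along the gerbe that adds the remaining sections preserves cohomology. So the coefficient of $x^A\phi_a$ in $J(\mathsf E\tau)$ is
$$\sum_{l\in\mathbb Z/r}\sum_{j\ge0}P^lq^{j/e}\chi\big(\mathcal M,\,P_0^{-l}\mathbb L_0^j\otimes\mathcal F\otimes\operatorname{Sym}_s(R\pi_*L)^\kappa\big)^{\operatorname{Aut}A}.\tag{4}$$

**Step 2: absorb the sums over $l$ and $j$.** Let $\mathcal Y\to\mathcal M$ parametrize triples $(\rho,\epsilon,z)$, where:

- $\rho\in P_0$, and $\rho^r$ has residue $-1$;
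- $\epsilon\in\mathbb L_0^{-1}$;
- $z$ is a section of $\mathcal O(p_0)$ on the coarse curve, with polar part $\epsilon^e$.

The function $z$ is determined by $\epsilon$ and the free parameter $\sum_iz(p_i)$. So $\mathcal Y$ is the product of $\mathbb A^1$ with a line bundle over a $\mu_r$-torsor over $\mathcal M$.

Let $\mu_r\times\mathbb C^*$, with characters $P$ and $q^{1/r}$, act so that $\rho,\epsilon,z$ have weights $P,q^{1/e},q$. The direct image of $\mathcal O_{\mathcal Y}$ on $\mathcal M$ is then $\frac1{1-q}\sum_{l,j}P^lq^{j/e}P_0^{-l}\mathbb L_0^j$. Hence (4) equals
$$(1-q)\,\chi\big(\mathcal Y,\mathcal F\otimes\operatorname{Sym}_s(R\pi_*L)^\kappa\big)^{\operatorname{Aut}A}.\tag{5}$$

The space of pairs consisting of a stable coarse curve and a section $z$ of $\mathcal O(p_0)$ is $Y_A$. To see this, write $z=\varepsilon_1/w_1+(\text{regular})$ in a local coordinate $w_1$ at $p_0$. Blow up the base locus $\{w_1=\varepsilon_1=0\}$. Where $z$ is constant, this inserts a line mapping isomorphically to $\mathbb P^1$. We obtain a family of stable maps. The resulting morphism to $Y_A$ is a bijection of smooth varieties, hence an isomorphism. In this description, $C^\circ$ is obtained by adjoining the function $\varepsilon_1/w_1$.

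We thus have a proper map $\mathcal Y\to Y_A$. It is an isomorphism over $U_A$. Indeed, there the spin structure is unique, and the automorphisms $\mu_r\times\mu_e$ of $\mathcal L$ and of the section act simply transitively on the choices of $(\rho,\epsilon)$.

**Step 3: absorb $\Delta$ by puncturing the curve.** Pull $\mathcal C$ back to $\mathcal Y$. Let $w$ be an orbifold coordinate at $p_0$, and put $\varepsilon=dw(\epsilon)$. Let $\beta:\mathcal C^\circ\to\mathcal C$ be the affine morphism that adjoins $v=\varepsilon/w$ near $p_0$. In other words, blow up $\{w=\varepsilon=0\}$ and delete the strict transform of $p_0$.

The family $\pi^\circ:\mathcal C^\circ\to\mathcal Y$ is flat, with local equation $vw=\varepsilon$. Its coarse family is the pullback of $C^\circ$. Put $L^\circ=\beta^*L$. Since $dw/w$ generates the dualizing sheaf near the new node,
$$(L^\circ)^r=\omega_{C^\circ}\Big(-\sum d_ip_i\Big).$$

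Filter $\beta_*L^\circ/L$ by powers of $v$. Its $k$-th graded piece, for $k\ge1$, is supported on $p_0$ and freely generated there by $\rho v^k$. This generator does not depend on the choice of $w$. It has weight $Pq^{k/e}$, and it is fixed by the stabilizer exactly when $k/e\equiv a/r$ modulo $1$. Therefore
$$R\pi^\circ_*L^\circ=R\pi_*L+\frac{Pq^{a/r}}{1-q}.$$
We may take symmetric powers and Euler characteristics term by term, because only finitely many graded pieces contribute to any given power of $s$ and $q$. The second summand produces the factor $\Delta^{-1}$. By (5), the coefficient of $x^A\phi_a$ in $\Delta^{-1}J(\mathsf E\tau)/(1-q)$ is
$$\chi\big(\mathcal Y,\mathcal F\otimes\operatorname{Sym}_s(R\pi^\circ_*L^\circ)^\kappa\big)^{\operatorname{Aut}A}=\sum_{[B]}s^{|B|}\chi\big((\mathcal C^\circ)^B,\mathcal F\otimes(L^\circ)^{\boxtimes B}\big)^{\operatorname{Aut}K}.\tag{6}$$
Here $(\mathcal C^\circ)^B$ is the fibre power over $\mathcal Y$, and the equality is the Künneth formula.

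**Step 4: identify the line bundle in (6).** Put $\eta=\prod_{i\in A}(z-z_i)^{d_i}\,dz$. Over $U_A$, the fibres of $\pi^\circ$ are affine lines, and $\eta$ trivializes $(L^\circ)^r$. So $\eta$ has $r$ roots in $L^\circ$ on each such fibre. At $p_0$ we have $\eta\sim z^{d+1}\,dz/z$ and $z\sim v^e$. Hence exactly one root $\theta$ has leading term $\rho v^{e(d+1)/r}$. This defines an $\operatorname{Aut}A$-invariant rational section $\theta$ of $L^\circ$, of weight $Pq^{(d+1)/r}$.

The line bundle in (6) thus has the $\operatorname{Aut}K$-invariant rational section
$$\sigma=\bigotimes_{i\in A}p_i^*\big(\theta^{l_i}dz^{j_i}\big)\otimes\theta^{\boxtimes B},\qquad\text{of weight }(Pq^{(d+1)/r})^{l_K}q^{j_K}.$$
So this line bundle is $\mathcal O(\operatorname{div}\sigma)$ times that weight.

The section $\sigma^r$ is built from $\eta$ and $dz$. It therefore comes from the fibre power $(C^\circ)^B$ over $Y_A$. We compute its divisor after pulling back along the proper birational forgetful map $Y_K\to(C^\circ)^B$.

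Let $S\subset A$ with $|S|\ge2$, and let $\delta$ be a local equation of $D_S\subset Y_A$. On the bubble over a general point of $D_S$, we have $z=z_{i_0}+\delta z'$, where $i_0\in S$ and $z'$ is a coordinate. So $dz$ and each $z-z_i$ with $i\in S$ vanish there to order one. As sections of $\omega_{C^\circ}$ and $\omega_{C^\circ}(-\sum d_ip_i)$ respectively,
$$\operatorname{div}dz=\sum_{S\subset A,\ |S|\ge2}D_{S\sqcup*},\qquad\operatorname{div}\eta=\sum_{S\subset A,\ |S|\ge2}(d_S+1)D_{S\sqcup*}.$$
The pullback $p_i^*D_{S\sqcup*}$ is $D_S$ if $i\in S$, and $0$ otherwise. Adding the contributions of all points of $K$, we find that the divisor of $\sigma^r$ on $Y_K$ is $rD$, where
$$D=\sum_{S\subset K}\tilde c(S)D_S .$$

Let $\mathcal R\to Y_K$ be the smooth stack obtained by taking the $r$-th root of each $D_S$. On $\mathcal R$ the divisor $D$ is integral, and $\mathcal O(D)$ has derived direct image $\mathcal O(\lfloor D\rfloor)$ on $Y_K$.

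The stack $(\mathcal C^\circ)^B$ has rational singularities. Indeed, étale locally it is a product of a smooth variety with normal toric varieties $\{a_1b_1=\dots=a_kb_k\}$.

Take an equivariant resolution of the closure of $U_K$ in $(\mathcal C^\circ)^B\times_{(C^\circ)^B}\mathcal R$. It is proper and birational over both factors. The pullbacks of $\operatorname{div}\sigma$ and $D$ to it agree, because their $r$-th multiples do. Birational invariance gives, equivariantly,
$$H^*\big((\mathcal C^\circ)^B,\mathcal O(\operatorname{div}\sigma)\big)=H^*(\mathcal R,\mathcal O(D))=H^*\Big(Y_K,\mathcal O\big(\textstyle\sum c(S)D_S\big)\Big).$$
Finally, $x^As^{|B|}\phi_a$ times the weight of $\sigma$ equals $\mathsf E_0(u^K)$. So (6) is the coefficient of $x^A\phi_a$ in $\mathsf E_0(Z_c)$. ∎

*Proof of Theorem 1.* Combining Lemma 4, Proposition 5 and (2) gives
$$J(\mathsf E\tau)=I_{G(\tau)},\qquad G(\tau)=\tau+(\text{terms of degree}\ge2\text{ in }x_\alpha,s)\ \in\ \mathfrak m\mathcal P.\tag{7}$$

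To pass to a general $R$, give each monomial $y^dX^lq^j$ in $\tau$ a coefficient $\nu=x_1+\dots+x_n$, with a separate set of variables for each monomial. The series $G(\tau)$ is symmetric in each set and compatible with setting variables to zero. It is therefore a universal series in $s$ and the power sums $\Psi^k\nu$. In any fixed degree, these power sums are algebraically independent for large $n$. So (7) is a formal identity in them, and it holds for every $R$ and every $\tau\in\mathfrak m\mathcal P$.

Each term of $G(\tau)-\tau$ either has at least two factors among $s$ and the $\nu$, or contains some $\Psi^k\nu$ with $k\ge2$. Hence, for $n\ge1$,
$$\tau\equiv\tau'\pmod{\mathfrak m^n}\quad\Longrightarrow\quad G(\tau)-\tau\equiv G(\tau')-\tau'\pmod{\mathfrak m^{n+1}}.$$
By successive approximation, $G$ is a bijection of $\mathfrak m\mathcal P$. Since $\mathsf E$ maps $\mathfrak m\mathcal P$ onto $\mathfrak m\mathcal K_+^{\mu_r}$, equation (7) proves the theorem. ∎

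*Remark.* One may set $s=1$ in Corollary 2. Its input is $t=[I]_+-(1-q)\phi_1$, which is divisible by $x$ and polynomial in $s$ in each $x$-degree. By Step 1, the denominator $(1-sP)^\kappa$ in (1) cancels. So both sides of $J(t)=I$ are polynomial in $s$ in each $x$-degree.

## 4. The adelic characterization

### 4.1. Statement

For $m\ge1$, let $\mathcal H^m$ be the space of Laurent series in $\hbar$ with coefficients in $\bigoplus R\,\phi_{b,\lambda}$, where $b\in\mathbb Z/rm$ and $\lambda\in\mu_{rm}$. Let $\mathcal H^m_+$ be the subspace of power series. Put $y\phi_{b,\lambda}=\phi_{b+1,\lambda}$. A family $T=(T_\lambda)$ of elements of $\mathfrak mR[y]/(y^{rm}-1)$ then acts on $\mathcal H^m$, with $T_\lambda$ acting on the $\lambda$-block.

Let $\xi_0$ be a root of unity, and let $m$ be the order of $\xi_0^r$. Define $\Phi_{\xi_0}:\mathcal K\to\mathcal H^m$ and an operator $\Box_{\xi_0}$ on $\mathcal H^m$ by
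$$\Phi_{\xi_0}\big(F(q^{1/r})\phi_{a,\xi}\big)=F(\xi_0^{-1}e^{\hbar/rm})\sum_{b\equiv a\ (\mathrm{mod}\ r)}\phi_{b,\xi\xi_0^{-b}},$$
$$\Box_{\xi_0}\phi_{a+rl,\lambda}=\exp\Big(\kappa\sum_{k\ge1}\frac{(s\lambda\xi_0^{rl})^k}k\,\frac{e^{ka\hbar/rm}}{\xi_0^{-rk}e^{k\hbar/m}-1}\Big)\phi_{a+rl,\lambda}\qquad(1\le a\le r).$$
Substitution in the definition of $\Delta$ shows that
$$\Box_{\xi_0}\Phi_{\xi_0}=\Phi_{\xi_0}\Delta.\tag{8}$$

**Theorem 6** ([Ca, §4.2]). *A $\mu_r$-invariant element $f\in(1-q)\phi_1+\mathfrak m\mathcal K$ lies in $\mathscr L$ if and only if the following conditions hold.*

1. *Its poles lie at $0$, $\infty$ and the roots of unity.*
2. *There are a family $T=(T_\xi)_{\xi\in\mu_r}$ and $u\in\phi_1+\mathfrak m\mathcal H^1_+$ such that $\Phi_1f=\Box_1(1-e^\hbar)e^{T/\hbar}u$.*
3. *For every root of unity $\xi_0$, we have $\Phi_{\xi_0}f\in\Box_{\xi_0}e^{T^{[m]}/\hbar}\mathcal H_+^m$, where $T^{[m]}_\lambda=\frac1m\Psi^m(T_{\lambda^m})$.*

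These are Cazaux's conditions with the cones written out. The untwisted cohomological cone is a product of cones of a point. It is swept out by the spaces $\hbar e^{T/\hbar}\mathcal H^m_+$, with tangent spaces $e^{T/\hbar}\mathcal H^m_+$. By Chiodo–Zvonkine [CZ] and Tonita [T], as quoted in [Ca, §2], the range of the fake $J$-function is the image of this cone under $\Delta=\Box_1$. So condition 2 says that $f$ expands to a point of the fake cone. Condition 3 uses the tangent space to the untwisted cone at $\Psi^m(\Phi_0\Delta^{-1}f)$, where $\Phi_0\phi_{a,\xi}=\phi_{ma,\xi}$. The two citations serve only to match the statements and are not used in the proof.

Two misprints in [Ca] are corrected above.

- The printed statement omits $\Psi^m$ from the point of tangency, although it is present in the proof [Ca, §4.7] and in [G3]. It is needed. For $r=1$ and $s=0$, the value $1-q+x$ modulo $x^2$ has $T=-x$, and its expansion at $q=-1$ is not in $e^{-x/\hbar}\mathcal H^2_+$.
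- The printed formula for $\Box_{\xi_0}$ in the broad sector lacks a factor $\xi_0^{-rk}$, which was dropped in summing a geometric series in [Ca, §3.2].

### 4.2. Proof

The next lemma is an elementary substitute for the cone-preservation argument of [CCIT]. In it, $\Psi^m$ acts on $R$ and $y$ and fixes the new variable $w$.

**Lemma 7.** *Let $W\in\mathfrak mR[[w,\hbar]][y]$, and write $e^{W/\hbar}=\sum_dy^dF_d(w,\hbar)$. Then*
$$\sum_dy^dF_d(d\hbar,\hbar)\in e^{T/\hbar}\big(1+\mathfrak mR[[\hbar]][y]\big),$$
*where $T=T[V]\in\mathfrak mR[y]$ depends only on $V=W|_{\hbar=0}$. Moreover, $T[\frac1m\Psi^mV]=\frac1m\Psi^mT[V]$.*

*Proof.* Define $W_t$ by $e^{W_t/\hbar}=\sum_dy^dF_d(w+td\hbar,\hbar)$. Modulo any power of $\mathfrak m$, each coefficient of $W_t$ is a polynomial in $t$. The right side is killed by $\partial_t-\hbar y\partial_y\partial_w$. Hence
$$\partial_tW_t=(y\partial_yW_t)(\partial_wW_t)+\hbar\,y\partial_y\partial_wW_t .$$
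This equation determines the Taylor coefficients of $W_t$ in $t$ recursively, without dividing by $\hbar$. So $W_t$ has no pole in $\hbar$. Also, $V_t=W_t|_{\hbar=0}$ is the unique solution of
$$\partial_tV_t=(y\partial_yV_t)(\partial_wV_t),\qquad V_0=V.$$
Take $T=V_1|_{w=0}$. The last claim holds because $\frac1m\Psi^mV_t$ satisfies the same differential equation. ∎

*Proof of Theorem 6.* By (8), replacing $f$ with $h=\Delta^{-1}f$ removes the operators $\Box$ from conditions 2 and 3.

**Necessity.** By Theorem 1 and (2), there is $g\in\mathfrak m\mathcal P$ with
$$h=(1-q)\sum_{d,\xi}F_d(\xi q^{(d+1)/r},q)\,\phi_{d+1,\xi},\qquad\sum_dy^dF_d(X,q)=\operatorname{Exp}\frac g{1-q}.$$
Condition 1 is clear.

In $\Phi_{\xi_0}h$, write $b=d+1+c$ with $c\in r\mathbb Z/rm\mathbb Z$. The $\lambda$-block becomes
$$(1-\xi_0^{-r}e^{\hbar/m})\,\operatorname{pr}\sum_c\Big[\sum_dy^dF_d\big(\lambda\xi_0^ce^{(d+1)\hbar/rm},\ \xi_0^{-r}e^{\hbar/m}\big)\Big]\phi_{1+c,\lambda},\tag{9}$$
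where $\operatorname{pr}$ keeps the vectors $\phi_{b,\lambda}$ with $\lambda\xi_0^b\in\mu_r$. This condition depends only on $b$ modulo $m$, so $\operatorname{pr}$ commutes with $y^m$.

Substitute $X=\lambda\xi_0^ce^{(w+\hbar)/rm}$ and $q=\xi_0^{-r}e^{\hbar/m}$ in $\sum_k\Psi^k(g)/(k(1-q^k))$. Only the terms with $m\mid k$ have a pole in $\hbar$, and it is simple. The result is $W/\hbar$, where
$$W|_{\hbar=0}=\tfrac1m\Psi^mV_{\lambda^m},\qquad V_\xi=-\sum_{k\ge1}\frac{g^{(k)}(y^k,\xi^ke^{kw/r},1)}{k^2}.$$
Here $g^{(k)}(y,X,q)$ is $g$ with $\Psi^k$ applied to its coefficients in $R$.

Put $T_\xi=T[V_\xi]$. By Lemma 7, each bracket in (9) is $e^{T^{[m]}_\lambda/\hbar}$ times a power series congruent to $1$ modulo $\mathfrak m$. For $\xi_0=1$, this is condition 2. In general, $T_\lambda^{[m]}$ is a polynomial in $y^m$ and so commutes with $\operatorname{pr}$. This gives condition 3.

**Sufficiency.** We use the usual uniqueness induction [GT, Ca]. Let $f$ satisfy the three conditions, and put $f'=J([f]_+-(1-q)\phi_1)$. Then $f'$ is invariant and $f-f'\in\mathcal K_-$. By necessity, $f'$ also satisfies the conditions. Denote its data by $h'$ and $T'$.

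Suppose that $f\equiv f'$ modulo $\mathfrak m^n$, which holds for $n=1$. Work modulo $\mathfrak m^{n+1}$, where $\delta:=f-f'=h-h'$.

Regard $\mathcal H^1$ as the ring $\prod_\xi\big(R[y]/(y^r-1)\big)((\hbar))$, with unit $\phi_1$. Taking logarithms in condition 2 and subtracting gives
$$\frac{\Phi_1\delta}{1-e^\hbar}\in\frac{T-T'}\hbar+\mathcal H^1_+ .$$
So $T\equiv T'$ modulo $\mathfrak m^n$, and $\delta$ is regular at $q^{1/r}=1$. By invariance, $\delta$ is regular at every point of $\mu_r$.

If $m\ge2$, then $\Psi^m\mathfrak m^n\subset\mathfrak m^{n+1}$, so $T^{[m]}=T'^{[m]}$. Since $\delta$ has coefficients in $\mathfrak m^n$, condition 3 gives
$$\Phi_{\xi_0}\delta=e^{-T^{[m]}/\hbar}\Phi_{\xi_0}\delta\in\mathcal H^m_+ .$$
Thus $\delta$ is regular at $q^{1/r}=\xi_0^{-1}$.

By condition 1, $\delta$ now has no poles on $\mathbb C^*$. Hence $\delta\in\mathcal K_+\cap\mathcal K_-=0$ modulo $\mathfrak m^{n+1}$. By induction, $f=f'\in\mathscr L$. ∎
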